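\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\sfl}{\mathsf{L}}
\newcommand{\sfp}{\mathsf{P}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\phimin}{\hat\phi_{\min}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$L^p$ Bernstein Estimates for Spherical Basis Functions via the
Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the $L^p$ Bernstein inequality of
Mhaskar, Narcowich, Prestin and Ward for networks of spherical basis
functions on the $n$-sphere. It covers all $1\le p\le\infty$, the full
range of Sobolev orders, and both of their classes of kernels:
perturbations of Green's functions, and smooth kernels such as
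Gaussians and multiquadrics. The closed form of the Poisson kernel and
Euler's Gamma integral take the place of frames, localization theorems
and Marcinkiewicz-Zygmund inequalities. The constants do not depend on
the mesh ratio, and the kernel need not be positive definite.
\end{abstract}

\section{Introduction}

Data given at scattered sites on the unit sphere
$\sph^n\subset\RR^{n+1}$, $n\ge1$, are often modeled by a
\emph{network}
\begin{equation}\label{network}
g(x)=\sum_{\xi\in X}a_\xi\,\phi(x\cdot\xi),
\end{equation}
where $X\subset\sph^n$ is a finite set of \emph{centers}. The kernel
$\phi$ is usually a \emph{spherical basis function} (SBF), meaning that
its Fourier-Legendre coefficients are positive. We write
$\calg_{\phi,X}$ for the space of all functions (\ref{network}).

To infer the smoothness of a function from the rate at which networks
approximate it, one needs a Bernstein inequality,
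\begin{equation}\label{bernstein}
\|g\|_{H^p_\gamma}\le Cq^{-\gamma}\|g\|_p,\qquad g\in\calg_{\phi,X}.
\end{equation}
Here $q$ is the separation radius of $X$ and $H^p_\gamma$ is the
Bessel-potential Sobolev space of order $\gamma$. Inverse estimates in
terms of $q$ go back to Schaback and Wendland \cite{SW}, and the $L^2$
theory on the sphere is in \cite{NSWW}. For $1\le p\le\infty$,
(\ref{bernstein}) is the main result of Mhaskar, Narcowich, Prestin and
Ward \cite[Theorems 6.1 and 6.4]{MNPW}.

Their proof approximates $g$ by a spherical polynomial of degree about
$1/q$. It rests on localization estimates for filtered kernels, a
dyadic frame, and Marcinkiewicz-Zygmund inequalities on the Voronoi
cells of $X$, through which the mesh ratio enters the constants. Later
work has used comparable tools. Mhaskar \cite{Mh} treats compact
manifolds by means of localized kernels. J.~P.~Ward \cite{Wa} carries
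the scheme of \cite{MNPW} over to Euclidean space. Liu, Mao and Xu
\cite{LMX} use dyadic localized kernels for ReLU$^k$ networks on the
sphere, with $p=2$. For Mat\'ern kernels and surface splines there is
another route, through localized Lagrange bases \cite{HNRW}.

Our goal is to prove both theorems of \cite{MNPW} without this
machinery. Besides textbook facts about spherical harmonics, we use
H\"older's inequality and, for smooth kernels only, Bernstein's
inequality for trigonometric polynomials.

Section~\ref{background} fixes notation, and section~\ref{SBFs}
describes the two classes of kernels. Section~\ref{poisson} contains
three lemmas on the Poisson kernel. The coefficients of a network are
estimated in section~\ref{stability}, and (\ref{bernstein}) is proved
in section~\ref{main}.

\paragraph{Strategy} We have $\|g\|_{H^p_\gamma}=\|\sfl^\gamma g\|_p$,
where $\sfl$ is the square root of a shifted Laplacian. For the shift
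used in \cite{MNPW}, the kernel of $e^{-t\sfl}$ is a multiple of the
Poisson kernel of the unit ball. It is positive and elementary, so its
decay can be read off from a formula.

Suppose that $\phi$ is the Green's function of $\sfl^\beta$. Then
$u_t=\sfl^\beta e^{-t\sfl}g$ is the combination of Poisson kernels with
centers $\xi$ and coefficients $a_\xi$. For $t$ below a small multiple
of $q$ these kernels hardly interact, and $\|u_t\|_p$ is comparable to
$t^{-n/p'}|a|_p$, where $1/p+1/p'=1$. For every $t$ we also have
$\|u_t\|_p\le Ct^{-\beta}\|g\|_p$. Comparing the two statements at
$t\sim q$ bounds $|a|_p$. Integrating them against
$t^{\beta-\gamma-1}dt$ then gives (\ref{bernstein}). No approximation
of $g$ is involved. For smooth kernels a much cruder argument
suffices, because the decay of their coefficients absorbs any power of
$1/q$.

Several ingredients are borrowed. Bounding the coefficients through
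the diagonal dominance of a smoothed interpolation matrix is the idea
of \cite[\S5]{MNPW}. That only a one-sided sampling bound is needed,
and that it follows from the decay of the kernel, can be seen in
\cite[\S2]{Wa}. Expressing fractional powers and smoothness through
semigroups is classical \cite{Ko}, \cite[Chapter~V]{St}; see \cite{IO}
for the use of the heat semigroup in Bernstein inequalities for sums of
eigenfunctions. Packing arguments, and their use with localized
polynomials, are standard in stability estimates \cite{NSiW,KP}.

\section{Background}\label{background}

Throughout, $1\le p\le\infty$. Positive constants $c$ and $C$ may
change from line to line. They never depend on $X$, on the coefficients
$a_\xi$, or on $t$. We write $A\sim B$ when $cB\le A\le CB$. The norms
of $L^p(\sph^n)$ and $\ell^p(X)$ are $\|\cdot\|_p$ and $|\cdot|_p$, and
$|f|_{X,p}$ is the $\ell^p$ norm of $(f(\xi))_{\xi\in X}$.

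We will use \emph{Schur's test}, a direct consequence of H\"older's
inequality. If $\int|k(x,y)|\,dy\le A$ for all $x$ and
$\int|k(x,y)|\,dx\le B$ for all $y$, then
$f\mapsto\int k(\cdot,y)f(y)\,dy$ has norm at most $A^{1/p'}B^{1/p}$
from $L^p$ to $L^p$. Either integral may be a sum over $X$.

\subsection{Centers}
Let $d$ be geodesic distance. We assume that $X$ has at least two
points, and we set $q=\frac12\min_{\xi\ne\eta}d(\xi,\eta)\le\pi/2$. The
open caps of radius $q$ about the centers are disjoint. Comparing
volumes, we see that a cap of radius $r\ge q$ contains at most
$C(r/q)^n$ centers. Taking $r=\pi$, and then summing over the shells
$2^jq\le d(x,\xi)<2^{j+1}q$, $j\ge0$, we get
\begin{equation}\label{packing}
\#X\le Cq^{-n},\qquad
\sum_{\xi:\,d(x,\xi)\ge q}d(x,\xi)^{-n-1}\le Cq^{-n-1}
\quad(x\in\sph^n).
\end{equation}
The last sum omits at most one center.

\subsection{Spherical harmonics and Sobolev spaces}
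The facts recalled here are in \cite[Chapter~1]{DX} and
\cite[Chapter~IV]{StW}. Let $\sfp_\ell$ be the orthogonal projection
onto the spherical harmonics of degree $\ell$. Its kernel
$P_\ell(x\cdot y)$ satisfies $|P_\ell|\le C(1+\ell)^{n-1}$ and
\begin{equation}\label{generating}
\sum_{\ell=0}^\infty r^\ell P_\ell(\cos\theta)
=\frac{1-r^2}{\omega_n(1-2r\cos\theta+r^2)^{(n+1)/2}},\qquad 0\le r<1,
\end{equation}
where $\omega_n$ is the volume of $\sph^n$.

A zonal function or distribution has an expansion
$\phi=\sum_\ell\hat\phi(\ell)P_\ell$, and convolution with it is the
operator $\sum_\ell\hat\phi(\ell)\sfp_\ell$. If $\phi\in L^1$, then
$\|\phi*f\|_p\le\|\phi\|_1\|f\|_p$ and $|\hat\phi(\ell)|\le\|\phi\|_1$.
For the network (\ref{network}),
\begin{equation}\label{proj_g}
\sfp_\ell g(x)=\hat\phi(\ell)\sum_{\xi\in X}a_\xi P_\ell(x\cdot\xi).
\end{equation}

Let $\Delta$ be the Laplace-Beltrami operator, let
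$\lambda=\frac{n-1}2$, and put
\[
\sfl=\sqrt{\lambda^2-\Delta}=\sum_{\ell=0}^\infty(\ell+\lambda)\sfp_\ell,
\qquad \|f\|_{H^p_\gamma}=\|\sfl^\gamma f\|_p .
\]
On the circle this is a seminorm. Adding $\|f\|_p$ to it only changes
the constant in (\ref{bernstein}), since $q\le\pi/2$.

\section{Spherical basis functions}\label{SBFs}

We state our two hypotheses on $\phi$ and check that they include
those of \cite{MNPW}.

\paragraph{Perturbations of Green's functions} Let $\beta>0$. The first
hypothesis is that, for some zonal $\psi\in L^1$,
\begin{equation}\label{green}
(\ell+\lambda)^\beta\hat\phi(\ell)=1+\hat\psi(\ell),\qquad\ell\ge0.
\end{equation}
For $n\ge2$ this says exactly that $\phi=G_\beta+G_\beta*\psi$, where
$G_\beta=\sum_\ell(\ell+\lambda)^{-\beta}P_\ell$ is the Green's
function of $\sfl^\beta$. It is the hypothesis of
\cite[Theorem~6.1]{MNPW}, without the requirement
$\hat\phi(\ell)>0$. The standard examples are suitably normalized
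thin-plate splines and Wendland functions; see \cite[\S3]{MNPW}.

Since a polynomial may be added to $\psi$, it is enough to have
(\ref{green}) for large $\ell$. Thus conditionally positive definite
kernels of this type are covered. So is the circle, whatever value is
assigned there to $\widehat G_\beta(0)$.

\paragraph{Infinitely differentiable SBFs} Put
$\phimin(N)=\min_{0\le\ell\le N}|\hat\phi(\ell)|$. The second
hypothesis is that no $\hat\phi(\ell)$ vanishes and that, for every
$\alpha>0$, there are an integer $M\ge1$ and a constant $C$ with
\begin{equation}\label{smooth}
\ell^\alpha|\hat\phi(\ell)|\le C\,\phimin(N)
\qquad\text{for all }N\ge1\text{ and }\ell\ge MN.
\end{equation}
It is enough to check this for large $N$. Indeed,
$\ell^\alpha\hat\phi(\ell)$ is then bounded, and enlarging $C$ takes
care of the remaining $N$.

In \cite[Theorem~6.4]{MNPW} it is assumed that
$0<\mu(\ell)\le\hat\phi(\ell)\le\sigma(\ell)$, with $\mu$ and $\sigma$
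eventually decreasing. It is further assumed that for each $\alpha$
there are integers $m_1,m_2\ge0$ such that
$\ell^\alpha\sigma(\ell)\le\sigma(2^{-m_1}\ell)$ and
$\sigma(2^{m_2}\ell)\le C\mu(\ell)$ for large $\ell$. These assumptions
imply (\ref{smooth}), because for large $N$ and $\ell\ge2^{m_1+m_2}N$,
\[
\ell^\alpha\hat\phi(\ell)\le\sigma(2^{-m_1}\ell)\le\sigma(2^{m_2}N)
\le C\mu(N)\le C\min_{j\le N}\mu(j)\le C\phimin(N).
\]

The examples named in that theorem have explicitly known, nonzero
coefficients; see \cite[\S\S4--5]{NSuW} and \cite[\S3]{MNPW}. For the
Gaussian $e^{-2w(1-x\cdot y)}$, $w>0$, one has
$\hat\phi(\ell)\sim w^\ell/\Gamma(\ell+\frac{n+1}2)$, and
(\ref{smooth}) holds with $M=2$. For multiquadrics, ultraspherical
generating functions and Poisson kernels, one has
$cw_1^\ell\le|\hat\phi(\ell)|\le Cw_2^\ell$ with $0<w_1\le w_2<1$, and
(\ref{smooth}) holds as soon as $w_2^{M/2}\le w_1$.

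\section{The Poisson kernel}\label{poisson}

Put $r=e^{-t}$ in (\ref{generating}) and multiply by $e^{-\lambda t}$.
This shows that $e^{-t\sfl}$, $t>0$, is convolution with
\begin{equation}\label{K}
K_t(\cos\theta)=\frac{2\sinh t}{\omega_n(2\cosh t-2\cos\theta)^{(n+1)/2}}.
\end{equation}
The kernel is positive and has integral $e^{-\lambda t}\le1$, so
$e^{-t\sfl}$ is a contraction on $L^p$. Since
$2\cosh t-2\cos\theta=4\sinh^2\frac t2+4\sin^2\frac\theta2$, we have
\begin{equation}\label{K_size}
K_t(\cos\theta)\sim\frac{t}{(t+\theta)^{n+1}},
\qquad 0<t\le\pi/2,\quad 0\le\theta\le\pi.
\end{equation}

\begin{lemma}\label{discrete_lem}
If $0<t\le q$, then, with $C$ depending only on $n$,
\begin{align}
\Big\|\sum_{\xi\in X}a_\xi K_t((\cdot)\cdot\xi)\Big\|_p
&\le Ct^{-n/p'}|a|_p,\label{synthesis}\\
|e^{-t\sfl}f|_{X,p}&\le Ct^{-n/p}\|f\|_p.\label{sampling}
\end{align}
\end{lemma}

\begin{proof}
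By (\ref{K_size}) and (\ref{packing}),
$\sum_\xi K_t(x\cdot\xi)\le C(t^{-n}+tq^{-n-1})\le Ct^{-n}$ for all
$x$. Also $\int K_t(x\cdot\xi)\,dx\le1$. Apply Schur's test to this
kernel and to its transpose.
\end{proof}

\begin{lemma}\label{gamma_lem}
If $0<\gamma<\beta$ and $f$ is a distribution on $\sph^n$, then
\[
\|\sfl^\gamma f\|_p\le\frac1{\Gamma(\beta-\gamma)}
\int_0^\infty t^{\beta-\gamma-1}\|\sfl^\beta e^{-t\sfl}f\|_p\,dt .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Then the integral in
\begin{equation}\label{gamma_formula}
\sfl^\gamma f=\frac1{\Gamma(\beta-\gamma)}
\int_0^\infty t^{\beta-\gamma-1}\,\sfl^\beta e^{-t\sfl}f\,dt
\end{equation}
converges absolutely in $L^p$. To verify this identity, apply
$\sfp_\ell$ to both sides. It reduces to Euler's formula
$\int_0^\infty t^{\beta-\gamma-1}\nu^\beta e^{-t\nu}dt
=\Gamma(\beta-\gamma)\nu^\gamma$ with $\nu=\ell+\lambda\ge0$.
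\end{proof}

\begin{lemma}\label{smoothing_lem}
If $\beta>0$ and $t>0$, then
$\|\sfl^\beta e^{-t\sfl}f\|_p\le C_{n,\beta}\,t^{-\beta}\|f\|_p$.
\end{lemma}

\begin{proof}
The kernel of $\sfl e^{-t\sfl}$ is $-\partial_tK_t$, and (\ref{K})
gives
\[
\frac{\partial_tK_t}{K_t}
=\coth t-\frac{n+1}2\cdot\frac{\sinh t}{\cosh t-\cos\theta}.
\]
Here $1\le\coth t\le1+1/t$. The last fraction lies between
$\tanh\frac t2$ and $\coth\frac t2$, hence within $2/t$ of $1$.
Therefore
\[
\|\partial_tK_t\|_1\le\Big(\lambda+\frac{n+2}t\Big)e^{-\lambda t}
\le\frac{n+3}t,
\]
which is the case $\beta=1$. For a positive integer $k$, write
$\sfl^ke^{-t\sfl}=(\sfl e^{-t\sfl/k})^k$. For general $\beta$, take
$k=\lfloor\beta\rfloor+1$ and apply Lemma~\ref{gamma_lem} to
$e^{-t\sfl}f$:
\[
\|\sfl^\beta e^{-t\sfl}f\|_p
\le C\|f\|_p\int_0^\infty\frac{s^{k-\beta-1}}{(s+t)^k}\,ds
=Ct^{-\beta}\|f\|_p.\qedhere
\]
\end{proof}

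\section{Stability}\label{stability}

Let $\phi$ satisfy (\ref{green}), and let $g$ be the network
(\ref{network}). Comparing projections by means of (\ref{proj_g}), we
find that
\begin{equation}\label{u_t}
u_t:=\sfl^\beta e^{-t\sfl}g=v_t+\psi*v_t,\qquad\text{where }
v_t(x)=\sum_{\xi\in X}a_\xi K_t(x\cdot\xi).
\end{equation}
We recover the coefficients from the values of $u_t$ on $X$. The result
is \cite[Theorem~5.5]{MNPW} with the mesh ratio removed.

\begin{theorem}\label{stability_thm}
If $\phi$ satisfies (\ref{green}), then there is a constant
$C=C(n,\beta,\psi)$ such that $|a|_p\le Cq^{n/p'-\beta}\|g\|_p$.
\end{theorem}

\begin{proof}
Let $0<t\le q$. By (\ref{u_t}), the vector of values of $u_t$ on $X$
is $K_t(1)a+Fa$, where $F$ is the symmetric matrix
\[
F_{\eta,\xi}=(1-\delta_{\eta,\xi})K_t(\eta\cdot\xi)
+(K_t*\psi)(\eta\cdot\xi).
\]
Fix $\eta\in X$. By (\ref{K_size}) and (\ref{packing}), the sum over
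$\xi$ of the first term is at most $Ctq^{-n-1}$. The second term equals
$(e^{-t\sfl}\psi_\eta)(\xi)$, where $\psi_\eta(x)=\psi(x\cdot\eta)$.
Given $b>0$, split $\psi_\eta$ into the part where $|\psi_\eta|\le b$
and the rest. The $L^1$ norm $\varepsilon(b)$ of the rest does not
depend on $\eta$, and it tends to $0$ as $b\to\infty$. The bounded part
contributes at most $b\,\#X\le Cbq^{-n}$ to
$|e^{-t\sfl}\psi_\eta|_{X,1}$. By (\ref{sampling}) with $p=1$, the rest
contributes at most $Ct^{-n}\varepsilon(b)$. Since $K_t(1)\sim t^{-n}$,
\[
\frac1{K_t(1)}\sum_{\xi\in X}|F_{\eta,\xi}|
\le C_n\big((t/q)^{n+1}+b\,(t/q)^n+\varepsilon(b)\big).
\]
Choose $b$ large, and then $t=cq$ with $c\le1$ small, so that the right
side is at most $\frac12$. Both $b$ and $c$ depend only on $n$ and
$\psi$. Schur's test gives $|Fa|_p\le\frac12K_t(1)|a|_p$, and so
$|u_t|_{X,p}\ge\frac12K_t(1)|a|_p$. Now apply (\ref{sampling}) to
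$u_t=e^{-t\sfl/2}u_{t/2}$, followed by Lemma~\ref{smoothing_lem}:
\[
|a|_p\le Ct^n|u_t|_{X,p}\le Ct^{n/p'}\|u_{t/2}\|_p
\le Ct^{n/p'-\beta}\|g\|_p .
\]
As $t=cq$, this is the assertion.
\end{proof}

\section{Bernstein inequalities}\label{main}

\subsection{Perturbations of Green's functions}

\begin{theorem}\label{green_thm}
Let $\phi=G_\beta+G_\beta*\psi$ with $\psi\in L^1$ zonal, in the sense
of (\ref{green}). Let $1\le p\le\infty$ and $0<\gamma<\beta-n/p'$.
There is a constant $C=C(n,\beta,\gamma,p,\psi)$ such that, for every
set of centers $X$ with separation radius $q$,
\[
\|g\|_{H^p_\gamma}\le Cq^{-\gamma}\|g\|_p,\qquad g\in\calg_{\phi,X}.
\]
\end{theorem}

\begin{proof}
For $t\le q$, (\ref{u_t}), (\ref{synthesis}) and
Theorem~\ref{stability_thm} give
\begin{equation}\label{small_t}
\|u_t\|_p\le C(1+\|\psi\|_1)\,t^{-n/p'}|a|_p
\le Ct^{-n/p'}q^{n/p'-\beta}\|g\|_p .
\end{equation}
For $t\ge q$, Lemma~\ref{smoothing_lem} gives
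$\|u_t\|_p\le Ct^{-\beta}\|g\|_p$. Hence, by Lemma~\ref{gamma_lem},
\[
\|\sfl^\gamma g\|_p\le C\|g\|_p\left(
q^{n/p'-\beta}\int_0^qt^{\beta-\gamma-n/p'-1}dt
+\int_q^\infty t^{-\gamma-1}dt\right).
\]
The integrals converge because $0<\gamma<\beta-n/p'$, and each of the
two terms is a constant multiple of $q^{-\gamma}$.
\end{proof}

\begin{remark}
The norms in the theorem are finite. The first inequality in
(\ref{small_t}), together with the exponential decay of $u_t$ as
$t\to\infty$, shows that
$\Gamma(\beta)^{-1}\int_0^\infty t^{\beta-1}u_t\,dt$ converges in
$L^p$. As in (\ref{gamma_formula}), its value is $g$, up to an additive
constant when $n=1$.
\end{remark}

\subsection{Infinitely differentiable SBFs}

Here we need the classical Bernstein inequality for spherical
polynomials, but only for even orders, where it is easy.

\begin{lemma}\label{poly_lem}
If $S$ is a spherical polynomial of degree at most $N$, $N\ge1$, and
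$k$ is a positive even integer, then
$\|\sfl^kS\|_p\le C_{n,k}N^k\|S\|_p$.
\end{lemma}

\begin{proof}
We have $\Delta=\sum_{i<j}D_{ij}^2$, where
$D_{ij}=x_i\partial_j-x_j\partial_i$ is the derivative with respect to
the angle of rotation in the $(x_i,x_j)$-plane \cite[\S1.8]{DX}. On
each orbit of this rotation, $S$ is a trigonometric polynomial $T$ of
degree at most $N$, and $\|T''\|_p\le N^2\|T\|_p$ by the
Bernstein-Zygmund inequality \cite[Chapter~4]{DL}. Integrating over the
orbits, or taking the supremum if $p=\infty$, gives
$\|D_{ij}^2S\|_p\le N^2\|S\|_p$. Since $\sfl^2=\lambda^2-\Delta$, this
proves the case $k=2$. The others follow by iteration.
\end{proof}

\begin{theorem}\label{smooth_thm}
Let $\phi$ have nonzero coefficients satisfying (\ref{smooth}), and let
$1\le p\le\infty$ and $\gamma>0$. There is a constant
$C=C(n,\phi,\gamma)$ such that, for every set of centers $X$ with
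separation radius $q$,
\[
\|g\|_{H^p_\gamma}\le Cq^{-\gamma}\|g\|_p,\qquad g\in\calg_{\phi,X}.
\]
This applies to every kernel covered by \cite[Theorem~6.4]{MNPW},
including Gaussians and multiquadrics.
\end{theorem}

\begin{proof}
We begin with a rough bound on the coefficients. Let $m\ge1$ be an
integer, let $N=nm$, and consider the following power of the Fej\'er
kernel:
\[
J(\cos\theta)=\left(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\right)^{2n}.
\]
It is a polynomial in $\cos\theta$ of degree less than $N$, with
$J(1)=1$ and $0\le J(\cos\theta)\le\min\{1,\pi/(m\theta)\}^{n+1}$. By
(\ref{packing}),
$\sum_{\xi\ne\eta}J(\eta\cdot\xi)\le C(mq)^{-n-1}$ for all $\eta\in X$.
Fix $m\sim1/q$ so that this is at most $\frac12$. Choosing $\eta$ with
$|a_\eta|=|a|_\infty$ and using (\ref{proj_g}), we get
\[
\tfrac12|a|_\infty\le\Big|\sum_{\xi\in X}a_\xi J(\eta\cdot\xi)\Big|
=\Big|\sum_{\ell<N}\frac{\hat J(\ell)}{\hat\phi(\ell)}\,
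\sfp_\ell g(\eta)\Big|\le\frac{CN^n\|g\|_p}{\phimin(N)},
\]
because $|\hat J(\ell)|\le\omega_n$ and
$|\sfp_\ell g|\le C(1+\ell)^{n-1}\|g\|_p$. Since $\#X\le CN^n$, it
follows that $|a|_1\le CN^{2n}\|g\|_p/\phimin(N)$.

Next, let $k$ be the least even integer greater than $\gamma$, and let
$M$ correspond to $\alpha=k+3n+1$ in (\ref{smooth}). For $\ell>MN$,
(\ref{proj_g}) gives
\[
\|\sfp_\ell g\|_p\le C\ell^{n-1}|\hat\phi(\ell)|\,|a|_1
\le C\,\frac{\ell^{3n-1}|\hat\phi(\ell)|}{\phimin(N)}\,\|g\|_p
\le C\ell^{-k-2}\|g\|_p .
\]
Thus the tail $R=\sum_{\ell>MN}\sfp_\ell g$ satisfies
$\|R\|_p+\|\sfl^kR\|_p\le C\|g\|_p$. Applying Lemma~\ref{poly_lem} to
the polynomial $g-R$, we obtain
\[
\|\sfl^kg\|_p\le C(MN)^k\|g-R\|_p+\|\sfl^kR\|_p\le Cq^{-k}\|g\|_p .
\]
Since $e^{-t\sfl}$ is a contraction, this and Lemma~\ref{smoothing_lem}
yield $\|\sfl^ke^{-t\sfl}g\|_p\le C\max\{t,q\}^{-k}\|g\|_p$. Finally,
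by Lemma~\ref{gamma_lem},
\[
\|\sfl^\gamma g\|_p\le C\|g\|_p\int_0^\infty
\frac{t^{k-\gamma-1}}{\max\{t,q\}^k}\,dt=Cq^{-\gamma}\|g\|_p .
\]
The last assertion of the theorem was checked in section~\ref{SBFs}.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{green_thm} and~\ref{smooth_thm} contain Theorems~6.1
and~6.4 of \cite{MNPW}. They can be substituted for those results in
the derivation of the Besov space characterization and the inverse
theorem in \cite[\S\S6.3--6.4]{MNPW}. The direct theorems of that paper
are a separate matter, and we have not reproved them.

The geometry of $X$ entered only through the packing bounds
(\ref{packing}). The centers may therefore leave arbitrarily large
holes, which is why the mesh ratio does not appear. Positivity was
needed only for the auxiliary kernels $K_t$ and $J$, and never for the
coefficients of $\phi$.

\end{document}
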